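\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\his}{\mathcal{H}_{\mathcal S}}
\newcommand{\hir}{\mathcal{H}_{\mathcal R}}
\newcommand{\NS}{N_{\mathcal S}}
\newcommand{\NR}{N_{\mathcal R}}
\newcommand{\hN}{\hat N}
\newcommand{\id}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\me}[3]{\langle #1|#2|#3\rangle}

\begin{document}

\title{How large must a quantum reference frame be?\\
A two-sided accuracy-size trade-off for arbitrary effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under a phase symmetry, a non-invariant effect can only be measured relative to a reference system. The trade-off of Miyadera, Loveridge and Busch gives a necessary size for that reference, but for unsharp effects it can fall short of the true size by an arbitrarily large factor. We give bounds that are both necessary and sufficient, for every effect and every accuracy $\epsilon$, with constants independent of the effect and of the dimension. They are built from weighted matrix elements of all powers of the system's number operator. Up to an additive term on the scale of the system, they determine the least width and the least sub-Gaussian spread of the reference within absolute constants, and its least standard deviation within a factor $O(\log(1/\epsilon))$.
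\end{abstract}

\section{Introduction}

A procedure that respects a symmetry cannot measure a quantity that the symmetry changes. It can measure the value of that quantity relative to a second system, and when this reference is large the relative quantity mimics the ``absolute'' one \cite{brs,lmb}. Phrased as a conservation law, the same restriction underlies the Wigner-Araki-Yanase (WAY) theorem \cite{wig,ay}. In either form it raises the question of how large the reference has to be.

Miyadera, Loveridge and Busch \cite{mlb} found a necessary condition valid for any effect $A$. Let $\NS$ be the number operator of the system, and $\Delta$ the standard deviation of the number operator of the reference. If an invariant effect reproduces $A$ to within $\epsilon$ in norm, then
\begin{equation}\label{eq:mlb}
\|[A,\NS]\|\le 2\epsilon\|\NS\|+2\Delta\bigl(2\epsilon+V(A)\bigr)^{1/2},
\qquad V(A):=\|A-A^2\|.
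\end{equation}
For a projection not commuting with $\NS$, this forces $\Delta$ to grow like $\epsilon^{-1/2}$. For an unsharp effect, one fixed value of $\Delta$ satisfies \eqref{eq:mlb} however small $\epsilon$ is.

Sharp observables are now well understood. Refining Ozawa's bound \cite{oz}, Tajima and Nagaoka \cite{tn} found the asymptotically least quantum Fisher information needed to reach a given root-mean-square error. Navascu\'es and Popescu \cite{np} computed the worst-case error exactly for two-level systems and gave numerical algorithms for larger ones. Necessary conditions for unsharp observables and channels appear in \cite{ml,mml,ttk}; in particular, \cite{mml} shows that some unsharp observables admit no exact measurement. Recently Hokkyo and Tajima \cite{ht} replaced the variance by the fidelity between the reference state and its transforms, and a related bound for quantum fields is given in \cite{fl}.

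To our knowledge, none of these necessary conditions is matched by a sufficient one for general effects. We supply such a pair. To $A$ and $\epsilon$ we attach numbers $\gamma_1,\gamma_2,\dots$, one for each power of $\NS$. For large references, inequality \eqref{eq:mlb} amounts to a statement about $\gamma_1$. The whole sequence determines the size of the best reference, at every accuracy and uniformly over all effects in all finite dimensions. Different notions of size lead to different formulae, and we show that they are inequivalent.

Section \ref{sec:mp} fixes notation, and Section \ref{sec:res} states the problem and defines the $\gamma_j$. Section \ref{sec:sec} constructs reference states that suffice. Section \ref{sec:ga} contains the main theorem, which shows that little can be gained by any other reference, together with corollaries and examples. Section \ref{sec:con} lists what remains open.

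\section{Mathematical preliminaries}\label{sec:mp}

The system space $\his$ is finite-dimensional and the reference space $\hir$ is separable. An \emph{effect} is an operator $A$ with $0\le A\le\id$, and $D(A,A'):=\|A-A'\|$ is the largest difference between the probabilities that two effects assign to a state. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert-Schmidt norms. Logarithms are natural unless a base is shown, and $\asymp$ means equality up to absolute constant factors.

The group $U(1)$ acts through self-adjoint \emph{number operators} $\NS,\NR$ with integer spectra. An effect on $\his\otimes\hir$ is \emph{invariant} if it commutes with $e^{i\theta(\NS+\NR)}$ for all $\theta$. Let $M\ge1$ be the difference between the extreme eigenvalues of $\NS$, let $c$ be their midpoint, and put
\[
m:=M/2,\qquad \hN:=\NS-c\id,\qquad\text{so that }\|\hN\|=m.
\]

We use three sizes for a normal state $\omega$ of the reference. Each depends only on the distribution of $\NR$ in $\omega$.
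\begin{itemize}
\item $\Delta(\omega)$ is its standard deviation.
\item $\sigma(\omega)$, the \emph{sub-Gaussian spread}, is the least $\sigma$ such that $\omega(e^{t(\NR-\omega(\NR))})\le e^{\sigma^2t^2/2}$ for all real $t$.
\item $L(\omega)$, the \emph{width}, is the diameter of its support. It is at most $2\|\NR\|$.
\end{itemize}
They satisfy $\Delta\le\sigma\le L/2$, the last step being Hoeffding's lemma \cite{hoe}. For $n$ qubits, each in the state $(|0\rangle+|1\rangle)/\sqrt2$, one has $\Delta=\sigma=\sqrt n/2$ and $L=n$.

For operators $X_1,X_0$ on $\his$ define
\[
\err(X_1,X_0):=\min_{0\le T\le\id}\bigl\{\tr[X_1^*(\id-T)X_1]+\tr[X_0^*TX_0]\bigr\}.
\]
This is the least error in discriminating $X_1X_1^*$ from $X_0X_0^*$. It is attained by the projection onto the positive part of their difference.

\begin{lemma}\label{lem:err}
If $X_1^*X_0=\xi^*X_0+X_1^*\zeta+R$, then
\[
\err(X_1,X_0)\le3\bigl(\|\xi\|_2^2+\|\zeta\|_2^2\bigr)+2\|R\|_1.
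\]
\end{lemma}
\begin{proof}
Put $X_1'=X_1-\xi$, $X_0'=X_0-\zeta$ and $\rho_i=X_i'X_i'^*$. Then $X_1'^*X_0'=\xi^*\zeta+R$. The Powers-St{\o}rmer inequality $\|\rho_1-\rho_0\|_1\ge\|\rho_1^{1/2}-\rho_0^{1/2}\|_2^2$ \cite{ps} and the polar decomposition give
\[
\err(X_1',X_0')=\tfrac12\bigl(\tr[\rho_1+\rho_0]-\|\rho_1-\rho_0\|_1\bigr)
\le\tr[\rho_1^{1/2}\rho_0^{1/2}]\le\|X_1'^*X_0'\|_1 .
\]
The right side is at most $\|\xi\|_2\|\zeta\|_2+\|R\|_1$. Using the optimal $T$ of the primed pair for the unprimed one, we get
$\err(X_1,X_0)\le2\err(X_1',X_0')+2\|\xi\|_2^2+2\|\zeta\|_2^2$, and the claim follows.
\end{proof}

\section{Restriction map}\label{sec:res}

As in \cite{mlb}, a reference state $\omega$ defines the \emph{restriction map} $\Gamma_\omega$ by $\Gamma_\omega(X\otimes Y)=\omega(Y)X$. Fix an effect $A$ on $\his$ and $0\le\epsilon\le\frac12$. We say that a reference \emph{achieves} $(A,\epsilon)$ if
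\[
D\bigl(\Gamma_\omega(E),A\bigr)\le\epsilon\quad\text{for some invariant effect }E.
\]
Let $\Delta_\epsilon$, $\sigma_\epsilon$ and $L_\epsilon$ be the infima of the three sizes over all triples $(\hir,\NR,\omega)$ that achieve $(A,\epsilon)$. Our aim is to express them through $A$, $\NS$ and $\epsilon$.

Araki and Yanase \cite{ay} examined matrix elements of $\NS$ between vectors on which the outcome is certain. We use all pairs of vectors, weighted by how far the outcomes are from being certain. Put
\[
B_1:=(\id-A+\epsilon\id)^{1/2},\qquad B_0:=(A+\epsilon\id)^{1/2},
\]
and
\begin{equation}\label{eq:nu}
\nu(X):=\sup_{\|u\|=\|v\|=1}\frac{|\me{u}{X}{v}|}{\|B_1u\|+\|B_0v\|},
\qquad \gamma_j:=\nu(\hN^j)\quad(j\ge1).
\end{equation}
When $\epsilon=0$ we read $0/0$ as $0$ and allow the value $+\infty$. The denominator lies between $2\sqrt\epsilon$ and $3$, so
\begin{equation}\label{eq:triv}
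\frac{m^j}{3}\le\gamma_j\le\frac{m^j}{2\sqrt\epsilon}.
\end{equation}
Set $K:=\lceil\log_2(2/\epsilon)\rceil\ge2$, with $K=\infty$ if $\epsilon=0$, and define
\begin{equation}\label{eq:sizes}
\Sigma:=\sup_{j\ge1}\Bigl(\frac{\gamma_j}{\sqrt{j!}}\Bigr)^{1/j},\qquad
a_k:=\sup_{j\ge k}\Bigl(\frac{\gamma_j}{j!}\Bigr)^{1/j},\qquad
\Lambda:=\sum_{k=1}^{K}a_k .
\end{equation}
The $a_k$ are non-increasing, and \eqref{eq:triv} gives
\begin{equation}\label{eq:ak}
\frac{m}{3k}\le a_k\le a_1\le\Sigma .
\end{equation}

A bound on $\nu(X)$ can be turned into an operator identity. The argument below is a finite-dimensional case of one used by Oikhberg and Pisier \cite{op} and by Pisier and Shlyakhtenko \cite{psh}.

\begin{lemma}\label{lem:dec}
If $\nu(X)<\infty$, then $X=B_1G+HB_0$ with $\|G\|,\|H\|\le\nu(X)$.
\end{lemma}
\begin{proof}
Normalise $\nu(X)=1$, so that $|\me uXw|\le\|B_1u\|\|w\|+\|u\|\|B_0w\|$ for all vectors $u,w$. The operators $B_1G+HB_0$ with $\|G\|,\|H\|\le1$ form a compact convex set. By separation it suffices to prove
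\[
|\tr[XT]|\le\|TB_1\|_1+\|B_0T\|_1\quad\text{for all }T.
\]
By continuity we may take $T$ invertible. We may also take $B_1,B_0$ invertible, since adding a positive multiple of $\id$ to them preserves the hypothesis.

Singular value decompositions of $TB_1$ and $B_0T$ give factorisations $T=W_1U_1^*=W_0U_0^*$ with
\[
\|B_1U_1\|_2\|W_1\|_2=\|TB_1\|_1,\qquad\|U_0\|_2\|B_0W_0\|_2=\|B_0T\|_1.
\]
Here $W_0=W_1\Theta$ and $U_0=U_1(\Theta^*)^{-1}$ for an invertible $\Theta$. Multiplying each pair $(W_i,U_i)$ on the right by a suitable unitary, we can make $\Theta$ positive and diagonal. Let $u_k,w_k$ be the columns of $U_1,W_1$. Then
\[
|\tr[XT]|\le\sum_k\|B_1u_k\|\|w_k\|+\sum_k\|\Theta_{kk}^{-1}u_k\|\|B_0\Theta_{kk}w_k\|,
\]
and the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\section{Sector construction}\label{sec:sec}

Given a probability density $p$ on $\mathbb R$, take $\hir=\ell^2(\mathbb Z)$ with $\NR|n\rangle=n|n\rangle$, and
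\[
\psi_p:=\sum_n q(n)^{1/2}|n\rangle,\qquad q(n):=\int_n^{n+1}p(x)\,dx .
\]
In this state $\NR$ is distributed as the integer part of a random variable with density $p$. We consider densities of class $C^K$ whose first $K$ derivatives vanish wherever $p$ does. For these we put
\[
I_k:=\int_{p>0}\frac{(p^{(k)})^2}{p}\,dx,\qquad
b_k:=\sum_{j=1}^k\frac{\gamma_j}{j!}\,\frac{m^{k-j}}{(k-j)!}.
\]
The $I_k$ are the higher-order Fisher informations of \cite{bob}.

\begin{proposition}\label{prop:suff}
If $b_kI_k^{1/2}\le4^{-k}$ for every integer $1\le k\le K$, then $\psi_p$ achieves $(A,\epsilon)$.
\end{proposition}
\begin{proof}
Write $\Gamma$ for the restriction map of $\psi_p$, and put $\Psi_x:=p(x-\hN)^{1/2}$. Then $\int\Psi_x^2\,dx=\id$.

\emph{Step 1: sectors} (compare \cite{np}). For any measurable family of effects $T_x$ on $\his$, the operator $\int\Psi_xT_x\Psi_x\,dx$ equals $\Gamma(E)$ for an invariant effect $E$. To see this, let $F_n$ be the part of the integral over $[n-c,n+1-c)$. Since $0\le F_n\le q(n-\NS)$, there is an effect $E_n$ with
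\[
F_n=q(n-\NS)^{1/2}E_n\,q(n-\NS)^{1/2}.
\]
Let $\iota_n$ send an eigenvector $v$ of $\NS$ with eigenvalue $k$ to $v\otimes|n-k\rangle$. This is an isometry onto the sector of total number $n$, and $v\otimes\psi_p=\sum_n\iota_nq(n-\NS)^{1/2}v$ for all $v$. Hence $E=\sum_n\iota_nE_n\iota_n^*$ is invariant and $\Gamma(E)=\sum_nF_n$.

\emph{Step 2: reduction to state discrimination} (compare \cite{ajr}). The restrictions of invariant effects form a compact convex set. By separation, it suffices to find for each self-adjoint $Y$ such a restriction $A'$ with $\tr[Y(A-A')]\le\epsilon\|Y\|_1$. Write $Y=Z_+^2-Z_-^2$ with $Z_\pm\ge0$ and $Z_+Z_-=0$. The requirement becomes
\[
\tr[Z_+^2(\id-A')]+\tr[Z_-^2A']\le\eta^2,\qquad
\eta^2:=\|B_1Z_+\|_2^2+\|B_0Z_-\|_2^2\ge\epsilon\|Y\|_1 .
\]
Let $T_x$ be the projection onto the positive part of $\Psi_xY\Psi_x$. By Step 1 it is enough to prove
\begin{equation}\label{eq:goal}
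\int\err(\Psi_xZ_+,\Psi_xZ_-)\,dx\le\eta^2 .
\end{equation}

\emph{Step 3: expansion of the overlap.} Fix a finite $J\le K$. Taylor's formula gives, with $1\le j<J$ in the second line,
\begin{align}
\Psi_x^2&=\sum_{j=0}^{J-1}\frac{(-1)^j}{j!}\,p^{(j)}(x)\hN^j+\frac{(-1)^J}{J!}\hN^JQ_{x,0},\label{eq:t1}\\
p^{(j)}(x)\id&=\sum_{i=0}^{J-j-1}\frac{\hN^i}{i!}\,p^{(i+j)}(x-\hN)+\frac{\hN^{J-j}}{(J-j)!}Q_{x,j}.\label{eq:t2}
\end{align}
Each $Q_{x,j}$ is an average of $p^{(J)}(x-t\hN)$ over $t\in[0,1]$, for a probability measure independent of $x$.

Multiply \eqref{eq:t1} by $Z_+$ on the left and $Z_-$ on the right. The term $j=0$ vanishes. For $1\le j<J$, Lemma \ref{lem:dec} gives $\hN^j=B_1G_j+H_jB_0$ with $\|G_j\|,\|H_j\|\le\gamma_j$, so that
\[
p^{(j)}(x)Z_+\hN^jZ_-=Z_+B_1G_j\,[p^{(j)}(x)\id]\,Z_-+Z_+\,[p^{(j)}(x)\id]\,H_jB_0Z_- .
\]
Substitute \eqref{eq:t2} for both brackets. Put $h_k=p^{(k)}/\sqrt p$, with $h_k=0$ where $p=0$, so that $p^{(k)}(x-\hN)=h_k(x-\hN)\Psi_x$. We obtain
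\[
Z_+\Psi_x^2Z_-=\xi_x^*\,\Psi_xZ_-+Z_+\Psi_x\,\zeta_x+R_x,
\]
where $R_x$ collects the terms containing some $Q_{x,j}$, and
\[
\xi_x^*=\sum_{i,j}\frac{(-1)^j}{j!\,i!}Z_+B_1G_j\hN^ih_{i+j}(x-\hN),\qquad
\zeta_x=\sum_{i,j}\frac{(-1)^j}{j!\,i!}h_{i+j}(x-\hN)\hN^iH_jB_0Z_- .
\]
Both sums run over $j\ge1$, $i\ge0$, $i+j<J$.

\emph{Step 4: estimates.} We have $\int h_k(x-\hN)^2dx=I_k\id$ and $\sum_{k<J}b_kI_k^{1/2}\le\frac13$. The triangle inequality in $L^2$ therefore yields
\[
\int\|\xi_x\|_2^2\,dx\le\tfrac19\|B_1Z_+\|_2^2,\qquad
\int\|\zeta_x\|_2^2\,dx\le\tfrac19\|B_0Z_-\|_2^2 .
\]
Factorising $p^{(J)}$ into two functions of modulus $|p^{(J)}|^{1/2}$ and using Cauchy-Schwarz, we get for any operators $X,X'$
\[
\int\|XQ_{x,j}X'\|_1\,dx\le\|X\|_2\|X'\|_2\int|p^{(J)}|\,dx\le I_J^{1/2}\|X\|_2\|X'\|_2 .
\]
Now $\|Z_+\|_2\|Z_-\|_2\le\frac12\|Y\|_1$, $\|B_i\|\le\frac32$ and $m^J\le3\gamma_J$. Adding up the terms of $R_x$ gives $\int\|R_x\|_1dx\le\frac32b_JI_J^{1/2}\|Y\|_1$. By Lemma \ref{lem:err},
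\[
\int\err(\Psi_xZ_+,\Psi_xZ_-)\,dx\le\tfrac13\eta^2+3\cdot4^{-J}\|Y\|_1 .
\]
If $\epsilon=0$, let $J\to\infty$. Otherwise take $J=K$, for which $4^{-K}\le\epsilon^2/4\le\epsilon/8$. In both cases \eqref{eq:goal} follows.
\end{proof}

Three choices of $p$ serve the three notions of size. The second is the convolution construction from the Denjoy-Carleman theorem \cite[Section 1.3]{hor}.

\begin{proposition}\label{prop:three}
\emph{(a)} If $\Sigma<\infty$ and $p$ is Gaussian with standard deviation $s\ge16\Sigma$, then $\psi_p$ achieves $(A,\epsilon)$. In particular $\sigma_\epsilon\le19\Sigma$.

\emph{(b)} If $\epsilon>0$, then $L_\epsilon\le101\Lambda$, and a reference of dimension at most $101\Lambda+1$ suffices.

\emph{(c)} If $\epsilon>0$, then $\Delta_\epsilon\le Ca_1$ for an absolute constant $C$.
\end{proposition}
\begin{proof}
(a) Orthogonality of the Hermite polynomials gives $I_k=k!/s^{2k}$. Since $\gamma_j\le\Sigma^j\sqrt{j!}$ and $m\le3\Sigma$,
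\[
b_k\sqrt{k!}\le\sum_{j=1}^k\binom kj\Sigma^j(3\Sigma)^{k-j}\le(4\Sigma)^k,
\]
so Proposition \ref{prop:suff} applies. Passing to the integer part subtracts a variable with values in $[0,1]$. By the inequalities of H\"older and Hoeffding, this raises the sub-Gaussian spread by at most $\frac12\le3\Sigma$.

(b) We have $\gamma_j/j!\le a_1\cdots a_j$. By \eqref{eq:ak},
\[
\frac{m^{k-j}}{(k-j)!}=\binom kj\prod_{i=j+1}^k\frac mi\le\binom kj3^{k-j}a_{j+1}\cdots a_k .
\]
Hence
\begin{equation}\label{eq:bk}
b_k\le4^ka_1\cdots a_k .
\end{equation}
Let $\ell_i=32\pi a_i$, and let $p_i(x)=(2/\ell_i)\sin^2(\pi x/\ell_i)$ on $[0,\ell_i]$ and zero elsewhere. Then $p_i$ is $C^1$ and $\int p_i'^2/p_i=4\pi^2/\ell_i^2$. Take $p=p_1*\cdots*p_K$, which is $C^K$. Let the $k$ derivatives in $p^{(k)}$ fall on the first $k$ factors. Cauchy-Schwarz then gives, as in \cite{bob},
\[
(p^{(k)})^2\le p\cdot\Bigl(\frac{p_1'^2}{p_1}*\cdots*\frac{p_k'^2}{p_k}*p_{k+1}*\cdots*p_K\Bigr).
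\]
Thus $p^{(k)}$ vanishes wherever $p$ does, and $I_k^{1/2}\le\prod_{i\le k}(16a_i)^{-1}$. Proposition \ref{prop:suff} applies. The support of $p$ has length $32\pi\Lambda\le101\Lambda$, and we may compress $E$ to the reference levels with $q(n)>0$.

(c) Let $p_*$ be the density proportional to $\operatorname{sinc}^4x+\operatorname{sinc}^4(x+\pi/2)$, where $\operatorname{sinc}x=x^{-1}\sin x$. Then $p_*(x)\asymp(1+|x|)^{-4}$ on $\mathbb R$, so its variance is finite. It extends to an entire function bounded by a constant times $e^{4|\operatorname{Im}z|}(1+|z|)^{-4}$. Cauchy's estimate on the circle of radius $k$ about $x$ gives $|p_*^{(k)}(x)|\le C_0^kp_*(x)$ for all $k\ge1$, with $C_0$ absolute. After dilation by the factor $16C_0a_1$ we have $I_k^{1/2}\le(16a_1)^{-k}$, while $b_k\le(4a_1)^k$ by \eqref{eq:bk}. Proposition \ref{prop:suff} applies again. Passing to the integer part adds at most $\frac12\le3a_1$ to the standard deviation.
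\end{proof}

So far we have used only pure states of a special form. We next compare them with arbitrary references.

\section{General argument}\label{sec:ga}

\begin{theorem}\label{th:main}
Let $A$ be any effect on $\his$, and let $\Sigma$, $\Lambda$, $a_1$ be given by \eqref{eq:nu} and \eqref{eq:sizes}.
\begin{enumerate}
\item[\emph{(i)}] For $0\le\epsilon\le\frac12$,
\[
\Sigma/7\le\sigma_\epsilon+M\le25\,\Sigma .
\]
\item[\emph{(ii)}] For $0<\epsilon\le\frac12$,
\[
\Lambda/110\le L_\epsilon+M\log K\le110\,\Lambda .
\]
\item[\emph{(iii)}] For $0<\epsilon\le\frac12$, with an absolute constant $C$,
\[
\frac{a_1}{4\kappa}\le\Delta_\epsilon+M\le Ca_1,\qquad
\kappa:=\max\Bigl\{1,\frac{\log(1/\epsilon)}{1+\log(1+\Delta_\epsilon/m)}\Bigr\}.
\]
\end{enumerate}
\end{theorem}

Part (i) includes exact reproduction of $A$. In part (ii), $\log K$ grows like $\log\log(1/\epsilon)$, and Example \ref{ex:2} shows that this term is needed.

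The proof rests on three lemmas. Throughout, $\omega$ achieves $(A,\epsilon)$ with the invariant effect $E$. For $z=x+iy$ we put
\[
\chi(z):=\omega(e^{iz\NR}),\qquad \delta(z):=\tfrac12\log\chi(2iy)-\log|\chi(z)|,
\]
whenever $\chi(2iy)<\infty$. By Cauchy-Schwarz, $\delta\ge0$. Adding a constant to $\NR$ does not change $\delta$.

\begin{lemma}\label{lem:basic}
For unit vectors $u,v\in\his$,
\[
|\me u{e^{iz\hN}}v|\le e^{\delta(z)}\bigl(\|B_1u\|\,\|e^{-y\hN}v\|+\|B_0v\|\,\|e^{-y\hN}u\|\bigr)
\]
whenever $\delta(z)$ is finite.
\end{lemma}
\begin{proof}
Purify $\omega$ to a vector $\psi$, giving the purifying system the number operator zero. Write $N=\hN+\NR$, $u'=u\otimes\psi$ and $v'=v\otimes\psi$. Both vectors lie in the domain of $e^{-yN}$, and $E$ commutes with $N$. Therefore
\[
\chi(z)\me u{e^{iz\hN}}v=\langle u'|e^{izN}v'\rangle
=\langle(\id-E)u'|e^{izN}v'\rangle+\langle e^{-i\bar zN}u'|Ev'\rangle .
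\]
Now $\|(\id-E)u'\|^2\le\me u{\id-\Gamma_\omega(E)}u\le\|B_1u\|^2$, and likewise $\|Ev'\|\le\|B_0v\|$. Also $\|e^{izN}v'\|=\chi(2iy)^{1/2}\|e^{-y\hN}v\|$, and similarly for $u'$.
\end{proof}

For real $z$ this is an inequality of the no-programming type found in \cite{ms,ht}. We shall need it at complex $z$ as well.

If $\|B_1u\|+\|B_0v\|=0$, the lemma shows that $\me u{e^{iz\hN}}v$ vanishes for small real $z$, and hence identically. Such pairs do not contribute to $\gamma_j$. For all other pairs define the entire function
\[
f(z):=\frac{\me u{e^{iz\hN}}v}{\|B_1u\|+\|B_0v\|}.
\]
Then
\begin{equation}\label{eq:f}
\gamma_j=\sup_{u,v}|f^{(j)}(0)|,\qquad |f(z)|\le e^{m|y|+\delta(z)} .
\end{equation}
If $\sigma(\omega)<\infty$, then $\chi$ is entire, and we let $\bar\delta(R)$ be the mean of $\delta$ over the circle $|z|=R$.

\begin{lemma}\label{lem:cauchy}
Suppose $\sigma(\omega)<\infty$. For all $r>0$ and $j\ge1$,
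\[
\gamma_jr^j/j!\le e^{\Omega(r)},\qquad\Omega(r):=3\bar\delta(2r)+4mr .
\]
\end{lemma}
\begin{proof}
On $|z|\le r$, the Poisson kernel of the disc of radius $2r$ is at most $3$. The mean of $|y|$ over $|z|=2r$ is $4r/\pi$. Since $\log|f|$ is subharmonic and $m|y|+\delta\ge0$, \eqref{eq:f} gives $\log|f|\le3\bar\delta(2r)+12mr/\pi$ on $|z|\le r$. Now apply Cauchy's estimate.
\end{proof}

\begin{lemma}\label{lem:delta}
With $\sigma=\sigma(\omega)<\infty$ and $L=L(\omega)$,
\[
\bar\delta(R)\le\frac{\sigma^2R^2}{2},\qquad\int_0^\infty\frac{\bar\delta(R)}{R^2}\,dR\le1.3\,L .
\]
\end{lemma}
\begin{proof}
For the first bound, shift $\NR$ to have mean zero. Then $\frac12\log\chi(2iy)\le\sigma^2y^2$, which has mean $\sigma^2R^2/2$ over the circle. The mean of $\log|\chi|$ is at least $\log|\chi(0)|=0$.

For the second, assume $L<\infty$ and shift the support into $[-L/2,L/2]$, so that $|\chi(z)|\le e^{L|y|/2}$. We use Jensen's formula and Hadamard's factorisation \cite{boas}. Let $z_k$ be the zeros of $\chi$, with multiplicity, and $r_k=|z_k|$. The mean of $\log|\chi|$ over $|z|=R$ is $\sum_k\log^+(R/r_k)$, and it is at most $LR/\pi$. Taking $R=er$ gives
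\begin{equation}\label{eq:count}
\#\{k:r_k\le r\}\le eLr/\pi .
\end{equation}
Moreover $\chi(z)\chi(-z)=\prod_k(1-z^2/z_k^2)$, whence
\[
\log\chi(2iy)+\log\chi(-2iy)\le\sum_k\log(1+4y^2/r_k^2).
\]
The mean of $\log(1+t^2\sin^2\phi)$ over $\phi$ is $2\log\frac12(1+\sqrt{1+t^2})$. It follows that
\[
\bar\delta(R)\le\sum_kg(R/r_k),\qquad g(s):=\tfrac12\log\frac{1+\sqrt{1+4s^2}}2-\log^+s .
\]
Integrating by parts, each of the two terms of $g$ has integral $1$ against $s^{-2}ds$ on $(0,\infty)$. So $\int_0^\infty g(s)s^{-2}ds=0$. Also $g(s)\le s^2/2$ for $s\le1$, and $g(s)\ge-\frac12\log s$ for $s\ge1$. Hence, for any $T>0$,
\[
\int_0^T\frac{g(R/r)}{R^2}\,dR\le\varphi(r):=
\begin{cases}\dfrac{1+\log(T/r)}{2T},&r\le T,\\[2mm] \dfrac{T}{2r^2},&r\ge T.\end{cases}
\]
The function $\varphi$ is decreasing and $\int_0^\infty\varphi=\frac32$. By \eqref{eq:count}, $\sum_k\varphi(r_k)\le3eL/(2\pi)\le1.3L$. Let $T\to\infty$.
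\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:ak}, $M\le6a_1\le6\Sigma$ and $M\log K\le6\Lambda$. The three upper bounds thus follow from Proposition \ref{prop:three}. For the lower bounds, fix a reference that achieves $(A,\epsilon)$ and whose relevant size is finite.

(i) Lemma \ref{lem:delta} gives $\Omega(r)\le6\sigma^2r^2+4mr$. Put $T=\sqrt6\,\sigma+4m$ and $r=\sqrt j/T$. Then $\Omega(r)\le j$, and Lemma \ref{lem:cauchy} yields
\[
\gamma_j\le j!\,j^{-j/2}(eT)^j\le\sqrt{j!}\,(eT)^j.
\]
Therefore
\begin{equation}\label{eq:Sig}
\Sigma\le eT\le7\sigma+11m\le7(\sigma+M).
\end{equation}

(ii) Suppose $a_k>s$. Then $\gamma_j/j!>s^j$ for some $j\ge k$. Lemma \ref{lem:cauchy} with $r=e/s$ gives $k\le j\le\Omega(e/s)$. So at most $\Omega(e/s)$ of the $a_k$ exceed $s$. With $s_0=m/(3K)\le a_1$, Lemma \ref{lem:delta} now gives
\begin{align*}
\Lambda&=\int_0^{a_1}\#\{k\le K:a_k>s\}\,ds\le Ks_0+\int_{s_0}^{a_1}\Omega(e/s)\,ds\\
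&\le\frac m3+6e\cdot1.3L+4em\log K+4em\log\frac{3a_1}m .
\end{align*}
As $\log t\le t/e$, the last term is at most $12a_1$. By \eqref{eq:Sig} and $\sigma\le L/2$, this is at most $42L+132m$. Thus
\[
\Lambda\le64L+133m+11m\log K\le110(L+M\log K),
\]
where we used $K\ge2$.

(iii) Put $t=1/(\Delta+m)$. For real $\theta$ we have $|\chi(\theta)|\ge1-\Delta^2\theta^2/2$, so \eqref{eq:f} gives $|f|\le2$ on $[-t,t]$. Everywhere, $|f(z)|\le e^{m|y|}/(2\sqrt\epsilon)$.

Consider $F(w)=f\bigl(t(w+w^{-1})/2\bigr)$ on the annulus $1\le|w|\le\varrho$, where $\varrho=e(1+\Delta/m)$. On the inner circle $|F|\le2$. On the outer circle $m|y|\le e/2$, so $|F|\le2/\sqrt\epsilon$. Let $\kappa'=\max\{1,\log(1/\epsilon)/\log\varrho\}$. The three-circles theorem gives $|F|\le2\sqrt e$ on $|w|=e^{1/\kappa'}$. The image of this circle is an ellipse enclosing the disc $|z|\le t/\kappa'$. By the maximum principle and Cauchy's estimate,
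\[
\gamma_j/j!\le2\sqrt e\,(\kappa'/t)^j,\qquad\text{so}\qquad a_1\le4\kappa'(\Delta+m).
\]
The right side is continuous in $\Delta$, so we may let $\Delta$ tend to $\Delta_\epsilon$.
\end{proof}

Two consequences are worth recording. The first says that one family of states is nearly optimal for all effects at once.

\begin{corollary}
Let $\omega$ have sub-Gaussian spread $\sigma<\infty$, and let $p$ be Gaussian with standard deviation $112(\sigma+M)$. Every restriction of an invariant effect with respect to $\omega$ is exactly the restriction of an invariant effect with respect to $\psi_p$.
\end{corollary}
\begin{proof}
Apply \eqref{eq:Sig} and Proposition \ref{prop:three}(a) with $\epsilon=0$.
\end{proof}

The second covers the regime in which the required size is at least a power of the precision. It follows by inspecting $\kappa$.

\begin{corollary}
If $\Delta_\epsilon\ge M\epsilon^{-\alpha}$ with $0<\alpha\le1$, then $\alpha a_1/8\le\Delta_\epsilon\le Ca_1$.
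\end{corollary}

Both examples below use an effect of the form
\begin{equation}\label{eq:Auv}
A=\tfrac12\bigl(\id+|u\rangle\langle u|-|v\rangle\langle v|\bigr)
\end{equation}
with $u,v$ orthonormal. It describes a detector that always fires on $u$, never fires on $v$, and is random on their complement. For $\epsilon>0$,
\begin{equation}\label{eq:nuuv}
\frac{|\me uXv|}{2\sqrt\epsilon}\le\nu(X)\le\frac{|\me uXv|}{2\sqrt\epsilon}+\sqrt2\,\|X\|.
\end{equation}
For the upper bound, write $X=P_uXP_v+(\id-P_u)X+P_uX(\id-P_v)$, where $P_u,P_v$ are the projections onto $u,v$. Then use $\id-P_u\le2B_1^2$ and $\id-P_v\le2B_0^2$.

\begin{example}[The three sizes are inequivalent]
Take $n\ge2$ qubits, let $\NS$ count excitations, and put $u=|+\rangle^{\otimes n}$, $v=|-\rangle^{\otimes n}$, where $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$. Here $V(A)=\frac14$, and \eqref{eq:mlb} is satisfied by $\Delta=n$ for every $\epsilon$. Write $\tau=\epsilon^{-1/(2n)}$. We claim that, once $\tau/n$ exceeds an absolute constant,
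\[
\Delta_\epsilon\asymp\tau,\qquad\sigma_\epsilon\asymp\sqrt n\,\tau,\qquad L_\epsilon\asymp n\tau,
\]
uniformly in $n$.

Indeed, $\me u{e^{i\theta\hN}}v=(-i\sin(\theta/2))^n$. Put $\alpha_j=(\gamma_j/j!)^{1/j}$. From \eqref{eq:triv} and \eqref{eq:nuuv},
\[
\alpha_j\le\frac{en}j\ \ (j<n),\qquad\alpha_n\ge\frac\tau4,\qquad
\alpha_j\le\frac{en}{2j}\,\tau^{n/j}\ \ (j\ge n).
\]
So $\Sigma\asymp\sqrt n\,\tau$, and $a_k\asymp\tau$ for $k\le n$. The remaining terms of $\Lambda$ add up to at most $2n\tau+2K\sqrt\tau=O(n\tau)$. Theorem \ref{th:main} now gives all the claims except the lower bound on $\Delta_\epsilon$. For that, Lemma \ref{lem:basic} at $\theta=\min\{1,1/\Delta\}$ gives $\sin^n(\theta/2)\le4\tau^{-n}$, whence $\Delta\ge\tau/(4\pi)$.
\end{example}

\begin{example}[The term $M\log K$ is needed]\label{ex:2}
Let $\NS=\operatorname{diag}(0,1,1)$, and let $u,v$ be orthonormal with the same first component $\beta\in(0,1/e)$. Take $\epsilon=\beta^4$. By \eqref{eq:triv} and \eqref{eq:nuuv}, $\frac13\le2^j\gamma_j\le3$ for all $j$. The same bounds hold for the effect $\frac12\id$, which needs no reference at all.

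For the effect \eqref{eq:Auv}, however, Lemma \ref{lem:basic} at $z=iy$ gives
\[
1-e^{-y}\le2e^{\delta(iy)}(\beta^2+e^{-2y})^{1/2}.
\]
Thus $\delta(iy)\ge y-2$ for $1\le y\le\log(1/\beta)$. The function $\lambda(y)=y^{-1}\log\chi(iy)$ takes values in an interval of length $L$, and $\delta(iy)/y^2=(\lambda(2y)-\lambda(y))/y$. The integral of the latter over any interval in $(0,\infty)$ is therefore at most $L\log2$. Consequently
\[
L_\epsilon\log2\ge\log\log(1/\beta)-2 .
\]
So estimates of the $\gamma_j$ up to constant factors cannot fix $L_\epsilon$ to better than an additive term of order $\log\log(1/\epsilon)$.
\end{example}

\noindent\textsl{Discussion.} To locate \eqref{eq:mlb} within this picture, apply Lemma \ref{lem:dec} to $\hN$ in the identity $[A,\NS]=A\hN(\id-A)-(\id-A)\hN A$. This gives
\[
\|[A,\NS]\|\le4\gamma_1\bigl(V(A)+\epsilon\bigr)^{1/2}.
\]
The proof of Lemma \ref{lem:basic}, with $N-\omega(\NR)$ in place of $e^{izN}$, gives $\gamma_1\le(\Delta^2+m^2)^{1/2}$. For $\Delta\ge M$, these two facts recover \eqref{eq:mlb} up to a constant factor. The higher $\gamma_j$ carry what the commutator misses. A reference must also conceal the overlap of $u$ with $\NS^jv$, for every $j$ and every pair $u,v$ that $A$ tells apart reliably. Proposition \ref{prop:three} shows that nothing more is required.

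The lower bounds never use integrality of the spectra. They therefore apply to each generator of a Lie group, as \eqref{eq:mlb} does.

Part (iii) also holds with $\Delta$ replaced throughout by $\frac12F_Q^{1/2}$, where $F_Q$ is the quantum Fisher information of $\omega$ with respect to $\NR$. The states constructed above are pure, so the two quantities agree for them. For the lower bound, insert in the proof of Lemma \ref{lem:basic}, at real $z=\theta$, the Uhlmann unitary \cite{uhl} on the purifying system. This replaces $|\chi(\theta)|$ by the fidelity between $\omega$ and its phase shift, which is at least $1-F_Q\theta^2/8$ \cite{bc}.

\section{Conclusion}\label{sec:con}

For phase symmetry, the size of reference needed to reproduce an effect can be read off from one sequence of weighted matrix elements. The resulting bounds hold for sharp and unsharp effects alike, at every accuracy, and with constants that do not depend on the dimension.

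Several questions remain. For the standard deviation our two bounds differ by the factor $\kappa$, which is bounded in the polynomial regime but is in general only known to be at most $\max\{1,\log(1/\epsilon)\}$. The additive terms make the lower bounds uninformative for references smaller than the system. We have not optimised the numerical constants, and for sharp observables \cite{tn} and two-level systems \cite{np} exact ones are known. Finally, our constructions are limited to $U(1)$ and to two outcomes. Extending them to non-Abelian groups and to general observables is open.

\begin{thebibliography}{99}
\bibitem{brs} S.~D.~Bartlett, T.~Rudolph and R.~W.~Spekkens, 2007. Reference frames, superselection rules, and quantum information, Rev. Mod. Phys. {\bf 79}, 555.
\bibitem{lmb} L.~Loveridge, T.~Miyadera and P.~Busch, 2018. Symmetry, reference frames, and relational quantities in quantum mechanics, Found. Phys. {\bf 48}, 135.
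\bibitem{wig} E.~Wigner, 1952. Die Messung quantenmechanischer Operatoren, Z. Phys. {\bf 133}, 101.
\bibitem{ay} H.~Araki and M.~M.~Yanase, 1960. Measurement of quantum mechanical operators, Phys. Rev. {\bf 120}, 622.
\bibitem{mlb} T.~Miyadera, L.~Loveridge and P.~Busch, 2016. Approximating relational observables by absolute quantities: a quantum accuracy-size trade-off, J. Phys. A {\bf 49}, 185301.
\bibitem{oz} M.~Ozawa, 2002. Conservation laws, uncertainty relations, and quantum limits of measurements, Phys. Rev. Lett. {\bf 88}, 050402.
\bibitem{tn} H.~Tajima and H.~Nagaoka, 2019. Coherence-variance uncertainty relation and coherence cost for quantum measurement under conservation laws, arXiv:1909.02904.
\bibitem{np} M.~Navascu\'es and S.~Popescu, 2014. How energy conservation limits our measurements, Phys. Rev. Lett. {\bf 112}, 140502.
\bibitem{ml} T.~Miyadera and L.~Loveridge, 2020. A quantum reference frame size-accuracy trade-off for quantum channels, arXiv:2006.14247.
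\bibitem{mml} M.~H.~Mohammady, T.~Miyadera and L.~Loveridge, 2023. Measurement disturbance and conservation laws in quantum mechanics, Quantum {\bf 7}, 1033.
\bibitem{ttk} H.~Tajima, R.~Takagi and Y.~Kuramochi, 2022. Universal trade-off structure between symmetry, irreversibility, and quantum coherence in quantum processes, arXiv:2206.11086.
\bibitem{ht} A.~Hokkyo and H.~Tajima, 2026. Quantitative Wigner-Araki-Yanase theorems for unitary and antiunitary symmetries, arXiv:2607.09075.
\bibitem{fl} C.~J.~Fewster and L.~Loveridge, 2026. Quantum reference frames, locality, and microcausality in quantum field theory, arXiv:2611.21768.
\bibitem{hoe} W.~Hoeffding, 1963. Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. {\bf 58}, 13.
\bibitem{ps} R.~T.~Powers and E.~St{\o}rmer, 1970. Free states of the canonical anticommutation relations, Commun. Math. Phys. {\bf 16}, 1.
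\bibitem{op} T.~Oikhberg and G.~Pisier, 1999. The ``maximal'' tensor product of operator spaces, Proc. Edinburgh Math. Soc. {\bf 42}, 267.
\bibitem{psh} G.~Pisier and D.~Shlyakhtenko, 2002. Grothendieck's theorem for operator spaces, Invent. Math. {\bf 150}, 185.
\bibitem{bob} S.~G.~Bobkov, 2024. Fisher-type information involving higher order derivatives, arXiv:2412.10200.
\bibitem{ajr} M.~Ahmadi, D.~Jennings and T.~Rudolph, 2013. The Wigner-Araki-Yanase theorem and the quantum resource theory of asymmetry, New J. Phys. {\bf 15}, 013057.
\bibitem{hor} L.~H\"ormander, 1983. {\em The Analysis of Linear Partial Differential Operators I}, Springer.
\bibitem{ms} I.~Marvian and R.~W.~Spekkens, 2012. An information-theoretic account of the Wigner-Araki-Yanase theorem, arXiv:1212.3378.
\bibitem{boas} R.~P.~Boas, 1954. {\em Entire Functions}, Academic Press.
\bibitem{uhl} A.~Uhlmann, 1976. The ``transition probability'' in the state space of a $*$-algebra, Rep. Math. Phys. {\bf 9}, 273.
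\bibitem{bc} S.~L.~Braunstein and C.~M.~Caves, 1994. Statistical distance and the geometry of quantum states, Phys. Rev. Lett. {\bf 72}, 3439.
\end{thebibliography}
\end{document}
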